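\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}
\title[Biharmonic orbits and their volumes]{Biharmonic orbits of Hermann actions and their volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the classification, due to Ohno, Sakai and Urakawa, of the proper biharmonic regular orbits of commutative Hermann actions of cohomogeneity one. The proof works with the volumes of the orbits and reduces all cases to one equation. It also covers an action missing from the original list.
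\end{abstract}

\maketitle

\section{Introduction}

A smooth map $\varphi:M\to N$ between Riemannian manifolds is harmonic when its tension field $\tau(\varphi)$ vanishes. Following Eells and Lemaire \cite{EL} and Jiang \cite{J}, one calls $\varphi$ \emph{biharmonic} when it is a critical point of
\[
E_2(\varphi)=\frac12\int_M|\tau(\varphi)|^2,
\]
and \emph{proper biharmonic} when in addition it is not harmonic. According to a conjecture of Chen \cite{C}, Euclidean space has no proper biharmonic submanifolds. Compact symmetric spaces have many. Jiang found examples in spheres, and Ichiyama, Inoguchi and Urakawa \cite{IIU1,IIU2} treated homogeneous hypersurfaces in spheres and in complex and quaternionic projective spaces.

Ohno, Sakai and Urakawa \cite[Theorem 6.1]{OSU} determined the proper biharmonic regular orbits of the commutative Hermann actions of cohomogeneity one attached to a compact simple Lie group. Their list has three classes:
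\begin{enumerate}
\item three cases with exactly one such orbit;
\item seven cases with exactly two;
\item eight cases with none.
\end{enumerate}
Their proof rests on Ikawa's theory of symmetric triads \cite{Ik}. It expresses the second fundamental form by roots, solves a separate equation for each of four types of root data, and inserts a table of multiplicities. The isotropy actions are treated apart, in part by appeal to \cite{IIU1,IIU2}.

In this paper, we prove the same theorem (Theorem~\ref{thm:main}) from the volume $V(t)$ of the orbit at distance $t$ from a singular orbit. If the Einstein constant is $\kappa$, a non-minimal orbit is biharmonic exactly when $(\log V)''=-2\kappa$. For all the actions in question, $V$ is a multiple of $\sin^p\omega t\,\cos^q\omega t$. So there is only one equation to discuss,
\[
p\cot^2\omega t+q\tan^2\omega t=r,
\]
and we find $p,q,r$ by counting dimensions. As in \cite{OSU}, the list of the actions is taken from the literature. Otherwise we need only textbook geometry and the usual matrix models of the spaces. The root theory of triads and its table of multiplicities are not used, and the isotropy actions are covered by the same argument.

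Several ingredients are known. The criterion $|S|^2=\kappa$ on the shape operator, which we rederive on the way, is found in \cite{Ou} and \cite{OSU}. The correspondence between the two actions of a triad is \cite[Proposition 5.1]{OSU}. The product formula for the volume is classical; see Verh\'oczki \cite{V} for tubes around totally geodesic orbits. Inoguchi and Sasahara \cite{IS} studied biharmonic tubes through their principal curvatures.

Two recent works are closest in method. Balado-Alves and Siffert \cite{BS} characterize biharmonic orbits by the second derivative of the orbit metric, and recover several of the cases below. Baba and Koike \cite{BK1} compute the mean curvature and $|S|^2$ of any equifocal hypersurface by lifting it to a Hilbert space; their formulas amount to the above form of $V$. They evaluate these for Hermann actions by means of symmetric triads \cite{BK2}, in order to study mean curvature flow. We do not use these formulas.

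\section{Preliminaries}\label{sect:prelim}

{\bf 2.1.}
By Jiang's first variation formula \cite{J}, a submanifold $M\subset N$ with tension field $\tau$ is biharmonic if and only if
\begin{equation}\label{eq:bitension}
\tau_2:=-\sum_i\overline{\nabla}^2_{e_i,e_i}\tau-\sum_iR^N(\tau,e_i)e_i=0.
\end{equation}
Here $\{e_i\}$ is an orthonormal frame of $M$, $\overline{\nabla}$ is the connection on $TN|_M$, and $R^N$ is the curvature tensor of $N$. This condition is unchanged when the metric of $N$ is multiplied by a constant.

\medskip
{\bf 2.2.}
Let a compact connected Lie group $K$ act isometrically with cohomogeneity one on a compact simply connected manifold $N$. The following facts are standard (\cite[Section 6.3]{AB}, \cite[Chapter IV]{Br}). Exactly two orbits are singular, that is, of codimension at least two. The others are hypersurfaces, and are called regular. Let $\gamma$ be a unit speed geodesic which leaves a singular orbit orthogonally at time $0$ and next meets a singular orbit at time $T$. Then the orbits
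\[
M_t=K\gamma(t)\qquad(0<t<T)
\]
are distinct and exhaust the regular orbits. They are parallel hypersurfaces orthogonal to $\gamma$, and the points $\gamma(t)$, $0<t<T$, have the same isotropy group. We write $V(t)$ for the volume of $M_t$.

\section{Biharmonic orbits in Einstein manifolds}\label{sect:einstein}

In this section, we keep the setting of 2.2 and assume that $N$ is Einstein with constant $\kappa$.

\begin{proposition}\label{prop:criterion}
The orbit $M_t$ is proper biharmonic if and only if
\[
(\log V)''(t)=-2\kappa\quad\text{and}\quad(\log V)'(t)\neq0.
\]
\end{proposition}

\begin{proof}
Let $\xi=\operatorname{grad}t$ be the unit normal, and put $SX=\overline{\nabla}_X\xi$ and $h=\operatorname{tr}S$. Then $h$ is constant on each orbit, $\tau=-h\xi$, and $h=(\log V)'$ by the first variation of volume. The traced Codazzi equation gives $\operatorname{div}S=0$ on $M_t$, because $h$ is constant there and $\operatorname{Ric}(\xi,X)=0$ for tangent $X$. Hence
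\[
\sum_i\overline{\nabla}^2_{e_i,e_i}\xi=\operatorname{div}S-|S|^2\xi=-|S|^2\xi,
\qquad
\sum_iR^N(\xi,e_i)e_i=\kappa\xi.
\]
By (\ref{eq:bitension}) and the traced Riccati equation $h'+|S|^2+\kappa=0$, we obtain
\[
\tau_2=h(\kappa-|S|^2)\xi=h(h'+2\kappa)\xi.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:count}
Suppose that $T=\pi/(2\omega)$ and that $V(t)$ is a constant multiple of $\sin^p\omega t\,\cos^q\omega t$, where $p,q>0$. Put $r=2\kappa/\omega^2-p-q$ and $x=\tan^2\omega t$. Then $M_t$ is proper biharmonic if and only if
\begin{equation}\label{eq:main}
\frac px+qx=r,\qquad x\neq\frac pq.
\end{equation}
The number of such orbits is
\begin{enumerate}
\item one if $r=p+q$ and $p\neq q$;
\item two if $r>p+q$, or if $2\sqrt{pq}<r<p+q$;
\item zero if $r<2\sqrt{pq}$, or if $r=p+q$ and $p=q$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have
\[
(\log V)'=\omega(p\cot\omega t-q\tan\omega t),\qquad
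(\log V)''=-\omega^2\Bigl(p+q+\frac px+qx\Bigr),
\]
which gives (\ref{eq:main}). The variable $x$ runs once through $(0,\infty)$. There the function $p/x+qx$ is strictly convex, tends to infinity at both ends, and has minimum $2\sqrt{pq}$. It takes the value $p+q$ exactly at $x=1$ and $x=p/q$. The count follows.
\end{proof}

\section{Hermann actions and volume functions}\label{sect:hermann}

{\bf 4.1.}
A \emph{compact symmetric triad} $(G,K_1,K_2)$ consists of a compact connected semisimple Lie group $G$ and symmetric subgroups $K_1,K_2$ belonging to involutions $\theta_1,\theta_2$. Its \emph{Hermann actions} are those of $K_2$ on $N_1=G/K_1$ and of $K_1$ on $N_2=G/K_2$. It is \emph{commutative} if $\theta_1\theta_2=\theta_2\theta_1$.

We take $N_1$ and $N_2$ simply connected, so that $K_1$ and $K_2$ are connected; see Remark~\ref{rem:global} for the other global forms. We give both spaces the metric defined by one negative multiple of the Killing form of $\fg$. Their Ricci tensors are $-1/2$ times the Killing form, so they are Einstein with the same constant $\kappa$.

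Assume that the triad is commutative and that its actions have cohomogeneity one. Let $\fg=\fk_i\oplus\fm_i$ be the eigenspace decomposition for $\theta_i$. The $K_2$-orbit of the origin $o\in N_1$ has tangent space $\fm_1\cap\fk_2$ and normal space
\[
\fn=\fm_1\cap\fm_2.
\]
We assume $\dim\fn\geq2$, as will be the case in all our models. Choose a nonzero $H\in\fn$, and scale the metric so that $|H|=1$. The operator $R_H=-(\ad H)^2$ is symmetric and nonnegative, and commutes with $\theta_1$ and $\theta_2$. On $\fm_1$ it is the Jacobi operator $R^{N_1}(\,\cdot\,,H)H$.

\begin{proposition}\label{prop:volume}
Let $\lambda_1^2,\dots,\lambda_p^2$ be the positive eigenvalues of $R_H$ on $\fn$, and $\mu_1^2,\mu_2^2,\dots$ those on $\fm_1\cap\fk_2$, repeated with multiplicity, where $\lambda_i,\mu_j>0$. Then $p=\dim\fn-1$. For both Hermann actions, $V(t)$ is a constant multiple of
\[
v(t)=\prod_i\sin\lambda_it\,\prod_j\cos\mu_jt,
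\]
and $T$ is the first positive zero of $v$.
\end{proposition}

\begin{proof}
For $\lambda>0$, the map $\lambda^{-1}\ad H$ is an isometry of the $\lambda^2$-eigenspace of $R_H$. Within this eigenspace it makes the exchanges
\begin{equation}\label{eq:exchange}
\fk_1\cap\fk_2\longleftrightarrow\fn,\qquad
\fm_1\cap\fk_2\longleftrightarrow\fk_1\cap\fm_2.
\end{equation}
Put $\gamma(t)=\exp(tH)o$. Take orthonormal eigenbases for $R_H$ in the two summands of $\fk_2=(\fk_1\cap\fk_2)\oplus(\fm_1\cap\fk_2)$, and let $X$ be a basis vector with eigenvalue $\lambda^2$. Its Killing field at $\gamma(t)$, moved back to $o$ by $\exp(-tH)$, is the $\fm_1$-component of
\[
e^{-t\ad H}X=\cos(\lambda t)\,X-\sin(\lambda t)\,\lambda^{-1}[H,X],
\]
where the last term is absent if $\lambda=0$. This component is the first term when $X\in\fm_1\cap\fk_2$, and the second when $X\in\fk_1\cap\fk_2$.

By (\ref{eq:exchange}), these components are mutually orthogonal. They span the orthogonal complement of $\fn\cap\ker R_H$ in $\fm_1$ if $v(t)\neq0$, and a smaller space otherwise. Since $\gamma$ meets the regular orbits, it follows that $\fn\cap\ker R_H=\mathbb{R}H$, and that $K_2\gamma(t)$ is regular exactly when $v(t)\neq0$. For $0<t<T$ the isotropy group is constant, and the product of the nonzero lengths of the components is $v(t)$. Hence $V$ is proportional to $v$.

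Finally, the second exchange in (\ref{eq:exchange}) shows that $v$ is unchanged when the indices $1$ and $2$ are interchanged.
\end{proof}

{\bf 4.2.}
The identity $\sin2t=2\sin t\cos t$ now brings $v$ to the required form.

\begin{corollary}\label{cor:pqr}
Suppose that the eigenvalues of $R_H$ on $\fm_1$ lie in $\{0,1,4\}$. Let $W_1$ and $W_4$ be the eigenspaces for $1$ and $4$, of dimensions $a$ and $b$. In each of the following situations, Corollary~\ref{cor:count} applies to both actions with $p=\dim\fn-1$, provided that the stated $q$ is positive.
\begin{enumerate}
\item[(I)] If $W_4\subset\fn$, then $\omega=1$, $q=a+2b-p$ and $r=p+q+4b$.
\item[(II)] If $\dim(W_1\cap\fn)=a/2$, then $\omega=2$, $q=a/2+b-p$ and $r=b$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $a'=\dim(W_1\cap\fn)$ and $b'=\dim(W_4\cap\fn)$. Then $a'+b'=p$ and
\[
v(t)=\sin^{a'}t\,\cos^{a-a'}t\,\sin^{b'}2t\,\cos^{b-b'}2t.
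\]
In (I) the last factor is $1$, and we expand the third. In (II) we combine the first two factors into a power of $\sin2t$. The values of $r$ follow from $\kappa=\operatorname{tr}(R_H|_{\fm_1})=a+4b$.
\end{proof}

\section{Biharmonic orbits in the four families of actions}\label{sect:families}

Call two triads \emph{equivalent} if they are related by an isomorphism of Lie algebras, conjugation of a subgroup, and possibly the interchange of $K_1$ and $K_2$. Equivalent triads give the same pair of orbit decompositions, up to isometry and scale. By Kollross's classification \cite{K} (written out for Hermann actions in \cite[Table 1]{BK2}), every triad of cohomogeneity one with $G$ simple is equivalent to one whose action of $K_2$ on $N_1$ is in the following list. Here $k\geq1$, $l\geq2$ and $n\geq2$.
\begin{enumerate}
\item[(A)] $\SO(k)\times\SO(l)$ on $S^{k+l-1}$; $\mathrm{S}(\Un(k)\times\Un(l))$ on $\mathbb{C}P^{k+l-1}$; $\Sp(k)\times\Sp(l)$ on $\mathbb{H}P^{k+l-1}$; $\Spin(9)$ on $\mathbb{O}P^2$, for which we set $(k,l)=(1,2)$.
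\item[(B)] $\SO(n+1)$ on $\mathbb{C}P^n$; $\Un(n+1)$ on $\mathbb{H}P^n$; $\Sp(3)\cdot\Sp(1)$ on $\mathbb{O}P^2$.
\item[(C)] $\Un(n+1)$ on the oriented Grassmannian $\widetilde{G}_2(\mathbb{R}^{2n+2})$; $\Sp(n+1)$ on $G_2(\mathbb{C}^{2n+2})$.
\item[(D)] $\mathrm{S}(\Un(3)\times\Un(3))$ on $\SU(6)/\Sp(3)$; $\SU(6)\cdot\SU(2)$ and $\Spin(10)\cdot\Un(1)$ on $\mathrm{E}_6/\mathrm{F}_4$.
\item[(E)] $\Un(m)$ on $\widetilde{G}_3(\mathbb{R}^{2m})$ and $\Sp(m)$ on $G_3(\mathbb{C}^{2m})$, where $m\geq4$.
\end{enumerate}

No commutative triad is equivalent to one in (E). Indeed, there $\theta_1$ is conjugation by a reflection $D$ with eigenspaces of dimensions $3$ and $2m-3$, and $\theta_2$ is conjugation by a complex or quaternionic structure $J$. Commutativity would make $JDJ^{-1}$ a multiple of $D$, so that $J$ would permute these eigenspaces. But their dimensions are odd and distinct.

In the models of (A)--(D) below, $\theta_2$ is conjugation by an isometry of $N_1$ fixing $o$. Hence it commutes with $\theta_1$, and $\fn$ is its $(-1)$-eigenspace in $\fm_1$. We write $\mathbb{F}$ for $\mathbb{R}$, $\mathbb{C}$, $\mathbb{H}$ or $\mathbb{O}$, and $d=\dim_{\mathbb{R}}\mathbb{F}$. For $\mathbb{F}=\mathbb{C},\mathbb{H},\mathbb{O}$, let $\varepsilon$ be the involutive automorphism of $\mathbb{F}$ whose fixed algebra is $\mathbb{R},\mathbb{C},\mathbb{H}$, respectively.

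\subsection{Spheres and projective spaces}
Let $N_1=\mathbb{F}P^n$, or $N_1=S^n$ if $\mathbb{F}=\mathbb{R}$. Then $\fm_1=\mathbb{F}^{n-1}\oplus\mathbb{F}$. For a unit vector $H$ in the last summand, the curvature of the standard metric \cite[Chapter 3]{Be} gives
\[
W_1=\mathbb{F}^{n-1},\qquad W_4=\mathbb{F}\cap H^\perp,\qquad a=d(n-1),\qquad b=d-1.
\]

In (A) we have $n=k+l-1$, and $\theta_2$ acts on $\fm_1$ as $\operatorname{diag}(I_{k-1},-I_l)$. Thus $\fn=\mathbb{F}^l$ contains $H$ and $W_4$. Unless $d=k=1$, (I) gives
\[
p=dl-1,\qquad q=dk-1,\qquad r=p+q+4(d-1).
\]
So there are two proper biharmonic orbits if $d>1$. If $d=1$ and $k\geq2$, there is one for $k\neq l$ and none for $k=l$. If $d=k=1$, we replace $H$ by $2H$, so that $a=0$ and $b=l-1$. Then (I) gives $p=q=l-1$ and $r>p+q$, and there are two.

In (B), $\theta_2$ applies $\varepsilon$ to each coordinate, and we take $H$ with $\varepsilon H=-H$. Thus $\fn$ contains half of each coordinate line, and (II) gives
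\[
p=dn/2-1,\qquad q=d/2,\qquad r=d-1.
\]
Since $r\leq p$ and $r<4q$, we have $r<2\sqrt{pq}$, and there is no proper biharmonic orbit.

\subsection{Grassmannians of planes}
In (C), $\mathbb{F}=\mathbb{R}$ or $\mathbb{C}$, and $\theta_2$ is conjugation by an isometry $J$ of $\mathbb{F}^{2n+2}$ with $J^2=-1$, antilinear if $\mathbb{F}=\mathbb{C}$. Take for $o$ a plane $L$ with orthonormal basis $u,Ju$. Identify $X\in\operatorname{Hom}(L,L^\perp)$ with $\left(\begin{smallmatrix}0&-X^*\\X&0\end{smallmatrix}\right)\in\fm_1$. Then
\[
R_HX=HH^*X+XH^*H-2HX^*H.
\]
The space $\fn$ consists of the maps anticommuting with $J$. Such a map is freely determined by its value at $u$, so $p=2dn-1$.

Take $H\in\fn$ with $|Hu|=1$. Then $H^*H=1$, and $L'=(L\oplus HL)^\perp$ is $J$-invariant. For $Y\in\operatorname{End}(L)$ and $Z\in\operatorname{Hom}(L,L')$ we get
\[
R_H(HY+Z)=2H(Y-Y^*)+Z.
\]
Hence $W_1=\operatorname{Hom}(L,L')$ has dimension $a=4d(n-1)$, and $W_1\cap\fn\cong L'$ has half this dimension. Also $W_4=\{HY\mid Y^*=-Y\}$.

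If $\mathbb{F}=\mathbb{R}$, then $b=1$ and $\dim(W_4\cap\fn)=p-a/2=1$. So (I) gives $p=q=2n-1$ and $r=p+q+4$, and there are two proper biharmonic orbits. If $\mathbb{F}=\mathbb{C}$, then $b=4$, and (II) gives $(p,q,r)=(4n-1,1,4)$. Here $r<2\sqrt{pq}$, and there is none.

\subsection{The spaces $\SU(6)/\Sp(3)$ and $\mathrm{E}_6/\mathrm{F}_4$}
In (D) we use the standard Jordan algebra model, with $\mathbb{F}=\mathbb{H}$ or $\mathbb{O}$ (see \cite{Y} for the exceptional groups and their involutions). The space $\fm_1$ consists of the traceless Hermitian $3\times3$ matrices over $\mathbb{F}$. The group $K_1$ acts by Jordan automorphisms and can diagonalize any such matrix. For $H=\operatorname{diag}(h_1,h_2,h_3)$, the operator $R_H$ multiplies the $(i,j)$ entry by $(h_i-h_j)^2$.

The involution $\theta_2$ also acts by a Jordan automorphism. For the first two actions it applies $\varepsilon$ to each entry, so $\dim\fn=3d/2$. For the third it is conjugation by $\operatorname{diag}(-1,1,1)$, so $\dim\fn=16$.

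Let $0\neq H\in\fn$. Since $H$ and $\theta_2H=-H$ have the same eigenvalues, we may scale $H$ so that these are $1,0,-1$. In a frame diagonalizing $H$, the space $W_1$ consists of the $(1,2)$ and $(2,3)$ entries, and $W_4$ of the $(1,3)$ entry. Thus $a=2d$ and $b=d$. Now $\theta_2$ interchanges the first and third diagonal idempotents $(H^2\pm H)/2$, and hence the two summands of $W_1$. So (II) applies, with $q=2d-p$ and $r=d$:
\begin{center}
\smallskip
\begin{tabular}{|c|c|c|c|}
\hline
$K_2$ & $(p,q,r)$ & comparison & number of orbits\\ \hline\hline
$\mathrm{S}(\Un(3)\times\Un(3))$ & $(5,3,4)$ & $r<2\sqrt{pq}$ & $0$\\ \hline
$\SU(6)\cdot\SU(2)$ & $(11,5,8)$ & $r<2\sqrt{pq}$ & $0$\\ \hline
$\Spin(10)\cdot\Un(1)$ & $(15,1,8)$ & $2\sqrt{pq}<r<p+q$ & $2$\\ \hline
\end{tabular}
\end{center}

\section{Main theorem and examples}\label{sect:main}

{\bf 6.1.}
We now collect the results, with the labels of \cite{OSU}. Below, $\Un(4)'$ is the centralizer in $\SO(8)$ of an orthogonal complex structure which commutes with the standard one and induces the opposite orientation.

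\begin{theorem}\label{thm:main}
Let $(G,K_1,K_2)$ be a commutative compact symmetric triad with $G$ simple, whose Hermann actions have cohomogeneity one. Then it is equivalent to one of the triads below, where $k\geq1$ and $l,n\geq2$. The action of $K_2$ on $N_1$ and the action of $K_1$ on $N_2$ have the same number of proper biharmonic regular orbits.
\begin{enumerate}
\item This number is one for
\begin{enumerate}
\item[(1-1)] $(\SO(k+l),\ \SO(k)\times\SO(l),\ \SO(k+l-1))$, \ $k\geq2$, $k\neq l$;
\item[(1-2)] $(\SU(4),\ \mathrm{S}(\Un(2)\times\Un(2)),\ \Sp(2))$;
\item[(1-3)] $(\Sp(2),\ \Un(2),\ \Sp(1)\times\Sp(1))$.
\end{enumerate}
\item It is two for
\begin{enumerate}
\item[(2-1)] $(\SO(2n+2),\ \SO(2)\times\SO(2n),\ \Un(n+1))$;
\item[(2-2)] $(\SU(k+l),\ \mathrm{S}(\Un(k)\times\Un(l)),\ \mathrm{S}(\Un(1)\times\Un(k+l-1)))$;
\item[(2-3)] $(\Sp(k+l),\ \Sp(k)\times\Sp(l),\ \Sp(1)\times\Sp(k+l-1))$;
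\item[(2-4)] $(\SO(8),\ \Un(4),\ \Un(4)')$;
\item[(2-5)] $(\mathrm{E}_6,\ \Spin(10)\cdot\Un(1),\ \mathrm{F}_4)$;
\item[(2-6)] $(\SO(l+1),\ \SO(l),\ \SO(l))$;
\item[(2-7)] $(\mathrm{F}_4,\ \Spin(9),\ \Spin(9))$.
\end{enumerate}
\item It is zero, so that every biharmonic regular orbit is minimal, for
\begin{enumerate}
\item[(3-1)] $(\SO(2l),\ \SO(l)\times\SO(l),\ \SO(2l-1))$;
\item[(3-2)] $(\SU(4),\ \Sp(2),\ \SO(4))$;
\item[(3-3)] $(\SO(6),\ \Un(3),\ \SO(3)\times\SO(3))$;
\item[(3-4)] $(\SU(n+1),\ \SO(n+1),\ \mathrm{S}(\Un(1)\times\Un(n)))$;
\item[(3-5)] $(\SU(2n+2),\ \mathrm{S}(\Un(2)\times\Un(2n)),\ \Sp(n+1))$;
\item[(3-6)] $(\Sp(n+1),\ \Un(n+1),\ \Sp(1)\times\Sp(n))$;
\item[(3-7)] $(\mathrm{E}_6,\ \SU(6)\cdot\SU(2),\ \mathrm{F}_4)$;
\item[(3-8)] $(\mathrm{F}_4,\ \Sp(3)\cdot\Sp(1),\ \Spin(9))$;
\item[(3-9)] $(\SU(6),\ \Sp(3),\ \mathrm{S}(\Un(3)\times\Un(3)))$.
\end{enumerate}
\end{enumerate}
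In each case the proper biharmonic regular orbits are given by (\ref{eq:main}), with the values of $p,q,r$ found in Section~\ref{sect:families}.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:pqr}, the counts of Section~\ref{sect:families} hold for both actions, so we only have to match the labels. Family (A) consists of (1-1), (2-2), (2-3), (2-6), (2-7) and (3-1). Family (B) consists of (3-4), (3-6) and (3-8), family (C) of (2-1) and (3-5), and family (D) of (3-9), (3-7) and (2-5).

The five remaining triads are equivalent to members of these families. Under $\mathfrak{su}(4)\cong\mathfrak{so}(6)$ and $\mathfrak{sp}(2)\cong\mathfrak{so}(5)$, the triads (1-2), (1-3) and (3-2) become the sphere cases of (A) with $(k,l)=(2,4)$, $(2,3)$ and $(3,3)$, and (3-3) becomes (3-4) with $n=3$. Triality carries (2-4) to (2-1) with $n=3$.
\end{proof}

\begin{remark}\label{rem:global}
(1) For the triads as written, with $\mathrm{E}_6$ simply connected, both $N_i$ are simply connected. For any other global form, the components of the proper biharmonic orbits are the images of those above under the universal covering, since biharmonicity is local. Distinct orbits may then have the same image, as happens for (2-6) in $\mathbb{R}P^l$.

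(2) The triad (3-9) does not appear in the list of \cite{OSU} (arXiv version of July 2015). It has no proper biharmonic regular orbit, so no hypersurface is missing there.
\end{remark}

{\bf 6.2.}
We close by solving (\ref{eq:main}) in the two exceptional cases of class (2).

\medskip\noindent
{\bf Example 1.}
In (2-5) the equation is $15/x+x=8$, with $x=\tan^22t$. The proper biharmonic orbits lie at $x=3$ and $x=5$, and the minimal one at $x=15$.

\medskip\noindent
{\bf Example 2.}
In (2-7) the regular orbits are the geodesic spheres of $\mathbb{O}P^2$, and the equation is $15/x+7x=50$, with $x=\tan^2t$. This gives $\cot^2t=(25\pm2\sqrt{130})/15$, in agreement with \cite[Section 6.3]{OSU}.

\end{document}
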